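# Homomorphisms from vector fields to Poisson algebras of formal symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovsienko and Roger studied deformations of the standard embedding of $\mathrm{Vect}(S^1)$ in the Poisson algebra of formal symbols. For every closed manifold $M$, we classify all Lie algebra homomorphisms from $\mathrm{Vect}(M)$ to the algebra of real formal symbols on $M$. We assume no continuity, no bound on the order, and no relation to the standard embedding. We also solve the original deformation problem in every dimension $n\ge2$, where, in contrast with the circle, it is unobstructed.

## 1. Results

### Setting

Let $M$ be a connected smooth manifold of dimension $n\ge1$. Put $\mathfrak g=\mathrm{Vect}(M)$ and $\dot T^*M=T^*M\setminus M$, and let $K=\mathbb R$ or $\mathbb C$. Fix a positive density on $M$, with divergence $\mathrm{div}$.

A *symplectic cone* is a manifold $\Omega=\Sigma\times\mathbb R_{>0}$, with $\Sigma$ connected, carrying a symplectic form $\omega$ homogeneous of degree one in the coordinate $r\in\mathbb R_{>0}$. Equivalently, it is the symplectization of a contact manifold. Put $R=r\partial_r$. Our convention is that $\omega=\sum d\xi_i\wedge dx^i$ gives $\{\xi_i,x^j\}=\delta_i^j$.

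The Poisson algebra of *formal symbols* is
$$\mathcal A=C^\infty(\Sigma,K)((r^{-1})).$$
The *order* of a symbol is its degree in $r$, and $\{\mathcal A_{\le a},\mathcal A_{\le b}\}\subset\mathcal A_{\le a+b-1}$. Two homomorphisms $\mathfrak g\to\mathcal A$ are *conjugate* if they differ by $\exp(\mathrm{ad}\,F)$ with $F\in\mathcal A_{\le0}$.

A *cone over $M$* is a symplectic cone with a homogeneous local symplectomorphism $\Phi:\Omega\to\dot T^*M$. The basic example is a component of $\dot T^*M$, with $r=|\xi|$. On a cone over $M$ there are homomorphisms
$$\pi_\mu(X)=\Phi^*\big(\langle\xi,X\rangle+\mu\,\mathrm{div}X\big),\qquad \mu\in K.$$
We write $\pi=\pi_0$ for the standard one.

For a closed 1-form $\beta$ on $\Omega$, put $D_\beta=\{H,\cdot\}$, where locally $dH=\beta$. If $\beta$ is homogeneous of degree $0$, then $D_\beta$ lowers order. So for a closed $K$-valued 1-form $\theta$ on $\Sigma$ and $s,\mu\in K$, we obtain a homomorphism
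$$\rho_{\theta,s,\mu}=\exp(D_{\theta+s\,d\log r})\circ\pi_\mu .$$

### Previous work

Ovsienko and Roger [OR1] posed the deformation problem for general $M$ and treated $M=S^1$. Their main theorem states that polynomial deformations of $\pi$ are equivalent to members of the family
$$f\partial_x\mapsto f\Big(x+\frac{\lambda-\mu}{\xi}\Big)\xi+\mu f'\Big(x+\frac{\lambda-\mu}{\xi}\Big).$$
The integrability condition is a cuspidal equation. This list omits $f\partial_x\mapsto f\xi+\nu f$. The third parameter $\nu$ appears in their sequel [OR2], which treats pseudodifferential symbols on $S^1$. That paper builds its family from the Kravchenko–Khesin outer derivations $\mathrm{ad}\,x$ and $\mathrm{ad}\log\xi$, and our definition of $\rho_{\theta,s,\mu}$ follows this idea. To my knowledge these are the best previous results on the problem. They concern deformations of $\pi$ in dimension one.

Two other results are related to our proofs.

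- Petukhov and Sierra [PS] showed that linear functionals on the Witt algebra with isotropy algebra of finite codimension are finite sums of jets. They described the corresponding orbits, including the two-dimensional ones. Lemma 1 is an analogue for minimal orbits, for smooth vector fields in any dimension.
- Chen and Mann [CM] considered nontrivial continuous actions of $\mathrm{Diff}_0(M)$, $M$ closed, by diffeomorphisms of a connected manifold of dimension less than $2n$. They showed that there is no global fixed point and that the manifold fibres over $M$. Proposition 5 is an infinitesimal contact counterpart.

None of these results is used below.

### New results

**Theorem A.** Let $M$ and $\Sigma$ be closed, with $\dim\Omega\le 2n$. Let $\rho:\mathfrak g\to\mathcal A$ be any nonzero Lie algebra homomorphism. If $K=\mathbb C$, assume $\rho(\mathfrak g)\subset\mathcal A_{\le1}$. If $K=\mathbb R$, assume nothing more. Then:

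1. $\dim\Omega=2n$ and $\rho(\mathfrak g)\subset\mathcal A_{\le1}$.
2. The degree one part of $\rho(X)$ is $\Phi^*\langle\xi,X\rangle$, for a unique homogeneous symplectic finite covering $\Phi$ of a component of $\dot T^*M$.
3. $\rho$ is conjugate to $\rho_{\theta,s,\mu}$ for a unique $([\theta],s,\mu)\in H^1(\Sigma;K)\times K^2$.

This is new even for the circle. There it says that every nonzero homomorphism $\mathrm{Vect}(S^1)\to C^\infty(S^1,\mathbb R)((\xi^{-1}))$ is conjugate to exactly one map
$$f\partial_x\mapsto \frac{f(\varphi(y))}{\varphi'(y)}(\xi+\nu)+\mu f'(\varphi(y)),\qquad y=x+\frac{s}{\xi+\nu},$$
where $\varphi:S^1\to S^1$ is a smooth covering and $\nu,s,\mu\in\mathbb R$. The family of [OR1] is the case $\varphi=\mathrm{id}$, $\nu=0$.

The next two theorems need no compactness and hold for both fields $K$.

**Theorem B.** On any cone over $M$, every homomorphism $\rho$ with $\rho(X)-\pi(X)\in\mathcal A_{\le0}$ for all $X$ is conjugate to $\rho_{\theta,s,\mu}$ for a unique $([\theta],s,\mu)$. The conjugacy class depends only on this triple.

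A *formal deformation* with parameters $c=(c_1,\dots,c_l)$ is a homomorphism $\mathfrak g\to\mathcal A[[c]]$ equal to $\pi$ at $c=0$. This includes the polynomial deformations of [OR1]. As there, *equivalence* means composition with $\exp(\mathrm{ad}\,F)$, where $F\in(c)\mathcal A[[c]]$. Fix a space $\mathcal H$ of closed 1-forms on $\Sigma$ mapping isomorphically onto $H^1(\Sigma;K)$.

**Theorem C.** On any cone over $M$ with $n\ge2$,
$$H^1(\mathfrak g;\mathcal A)\cong H^1(\Sigma;K)\oplus K^2 .$$
Every formal deformation is equivalent to $\rho_{\theta(c),s(c),\mu(c)}$ for unique series $\theta(c)\in\mathcal H[[c]]$ and $s(c),\mu(c)\in K[[c]]$ without constant terms. In particular, there are no obstructions.

**Sharpness.** The automatic order bound in Theorem A needs both real coefficients and compactness of $\Sigma$. If $\{P,Q\}=1$ and $Q$ has negative order, then $f\partial_x\mapsto f(Q)P$ is a homomorphism, where $f(Q)$ is defined by the Taylor series of $f$ at $0$. It has order two in each of these cases:

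- $K=\mathbb C$, $\Sigma=S^1$, $P=-ie^{-ix}\xi^2$, $Q=e^{ix}\xi^{-1}$.
- $K=\mathbb R$, $\Sigma=\mathbb R$, $P=\xi^2/2$, $Q=x\xi^{-1}$.

## 2. Functionals of minimal rank

Embed $M$ in a Euclidean space. Let $u_\alpha$ be the coordinate functions and $Z_\alpha$ their gradients on $M$. Then $X=\sum X(u_\alpha)Z_\alpha$ and $\sum Z_\alpha(u_\alpha)=n$. The identity $[X,uZ]-[uX,Z]=X(u)Z+Z(u)X$ gives
$$(n+1)hX=\sum_\alpha\big([X,u_\alpha hZ_\alpha]-[u_\alpha X,hZ_\alpha]\big)\tag{1}$$
for every function $h$. In particular, $\mathfrak g$ is perfect. Recovering points from such identities is in the tradition of Shanks–Pursell and Grabowski [Gr].

**Lemma 1.** Let $\mathbb F\supset\mathbb R$ be a field and $\ell:\mathfrak g\to\mathbb F$ a nonzero $\mathbb R$-linear map. Suppose the form $B(X,Y)=\ell([X,Y])$ on $\mathfrak g\otimes\mathbb F$ has rank at most $2n$. Then its rank is $2n$. Moreover, there are a unique unital $\mathbb R$-algebra homomorphism $q:C^\infty(M)\to\mathbb F$ and a unique $\mu\in\mathbb F$ such that
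$$\ell(hX)=q(h)\ell(X)+\mu\,q(Xh).\tag{2}$$

*Proof.* In this proof $\mathfrak g$ denotes $\mathfrak g\otimes\mathbb F$, and $\mathcal O=C^\infty(M)\otimes\mathbb F$. Consider the proper ideal $I=\{h\in\mathcal O:\ell(h\mathfrak g)=0\}$.

*Uniqueness.* If (2) holds, then $(\ker q)^2\subset I$, so $\ker q$ is the only maximal ideal containing $I$. Also
$$n\mu=\sum_\alpha\big(\ell(u_\alpha Z_\alpha)-q(u_\alpha)\ell(Z_\alpha)\big).\tag{3}$$
This proves uniqueness. A solution over the algebraic closure is therefore Galois invariant, so we may assume $\mathbb F$ algebraically closed.

*Reduction to one point.* By (1), $h\in I$ whenever all $hZ_\alpha$ and $u_\alpha hZ_\alpha$ lie in the radical of $B$. So $I$ has finite codimension. Hence it contains a finite product $\prod\mathfrak m_i^e$, where the $\mathfrak m_i$ are distinct maximal ideals with residue field $\mathbb F$.

By the Chinese remainder theorem, $\ell=\sum\ell_i$ with $\ell_i(\mathfrak m_i^e\mathfrak g)=0$. The form of $\ell_i$ factors through $\mathfrak g/\mathfrak m_i^{e+1}\mathfrak g$, and $\mathfrak g$ maps onto the direct sum of these quotients. So the ranks of these forms add. It thus suffices to prove the following: if $\ell\ne0$ kills some $\mathfrak m^e\mathfrak g$, then $B$ has rank at least $2n$, and equality implies (2).

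*One point.* Let $q:\mathcal O\to\mathbb F$ have kernel $\mathfrak m$. The module $\mathfrak g$ is the image of the idempotent matrix $(Z_\alpha u_\gamma)$, whose trace is $n$. So $\dim\mathfrak g/\mathfrak m\mathfrak g=n$.

Let $Y\notin\mathfrak m\mathfrak g$. Since $Y=\sum Y(u_\alpha)Z_\alpha$, there is $x\in\mathfrak m$ with $q(Yx)=1$. On $\bigoplus_{j\ge0}\mathfrak m^j\mathfrak g/\mathfrak m^{j+1}\mathfrak g$, the map $\mathrm{ad}\,Y$ induces an operator $D$ of degree $-1$ with $Dx-xD=1$. It has the right inverse $\sum_{i\ge0}(-1)^ix^{i+1}D^i/(i+1)!$. Therefore
$$[Y,\mathfrak m^{j+1}\mathfrak g]+\mathfrak m^{j+1}\mathfrak g=\mathfrak m^j\mathfrak g\qquad(j\ge0,\ Y\notin\mathfrak m\mathfrak g).\tag{4}$$

Take $j\ge0$ minimal such that $\ell$ kills $\mathfrak n=\mathfrak m^{j+1}\mathfrak g$. By (4) and the inclusion $[\mathfrak m\mathfrak g,\mathfrak n]\subset\mathfrak n$, the $B$-orthogonal of $\mathfrak n$ is exactly $\mathfrak m\mathfrak g$. So the image of $\mathfrak n$ in the symplectic space $\mathfrak g/\mathrm{rad}\,B$ is isotropic of dimension $n$. Hence the rank is at least $2n$.

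If the rank is $2n$, this image is Lagrangian and equals the image of $\mathfrak m\mathfrak g$. Thus $\ell([\mathfrak m\mathfrak g,\mathfrak m\mathfrak g])=0$, and (1) gives $\ell(\mathfrak m^2\mathfrak g)=0$. With $x,Y$ as above and $h\in\mathfrak m$,
$$0=\ell([hY,xX])=\ell(hX)-q(Xh)\,\ell(xY).$$
This gives (2), with $\mu=\ell(xY)$. ∎

**Lemma 2.** Let $q:C^\infty(M)\to K((t))$ be a unital $\mathbb R$-algebra homomorphism. There is a point $x_0\in M$ with $q(h)\in h(x_0)+tK[[t]]$ for all $h$. In local coordinates, $q(h)$ is the Taylor series of $h$ at $x_0$, evaluated at $(q(x^1),\dots,q(x^n))$.

*Proof.* The function $1+h^2$ has invertible roots of all orders. So $1+q(h)^2$ has valuation $0$, and $q(h)\in K[[t]]$. The constant term of $q(h)$ is real, because $(h-a)^2+b^2$ is invertible for real $a$ and real $b\neq0$. Taking constant terms gives a homomorphism $C^\infty(M)\to\mathbb R$, and every such homomorphism is evaluation at a point $x_0$. Then $q(\mathfrak m_{x_0}^e)\subset t^eK[[t]]$, and Taylor's formula finishes the proof. ∎

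## 3. Local structure of an arbitrary homomorphism

Let $\rho:\mathfrak g\to\mathcal A$ be a nonzero homomorphism, with $\dim\Omega\le2n$. No compactness is assumed in this section.

Put $\mathbb F=K((r^{-1}))$, and define $\ell_y(X)=\rho(X)(y)\in\mathbb F$ for $y\in\Sigma$. In local coordinates,
$$\ell_y([X,Y])=\Lambda_y\big(d\rho(X)(y),d\rho(Y)(y)\big),$$
where $\Lambda_y$ is a nondegenerate skew form on $\mathbb F^{\dim\Omega}$. So Lemmas 1 and 2 apply at each point of the nonempty open set $U=\{y:\ell_y\ne0\}$. They show that $\dim\Omega=2n$ and that the vectors $d\rho(X)(y)$ span $\mathbb F^{2n}$. They also provide $q_y$, $\mu_y$ and a point $\kappa(y)\in M$.

**Locality.** By (2), $\ell_y(X)$ depends only on the germ of $X$ at $\kappa(y)$. Given a neighbourhood of $\kappa(y)$, choose $X$ supported in it with $\ell_y(X)\ne0$. Then $\ell_{y'}(X)\neq0$ for $y'$ near $y$, so $\kappa(y')\in\mathrm{supp}\,X$. Thus $\kappa:U\to M$ is continuous.

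For a chart $O\subset M$, we can therefore use cutoff functions to define $\rho(X)$ over $\kappa^{-1}(O)$ for all $X\in\mathrm{Vect}(O)$. With $P_i=\rho(\partial_i)$, formula (2) becomes
$$\rho(X)(y)=\sum_i q_y(X^i)P_i(y)+\mu_y\sum_i q_y(\partial_iX^i).\tag{5}$$

**The order is bounded.** All values of $q_y$ have order at most $0$. Apply (2) and (3) to $X=\sum X(u_\alpha)Z_\alpha$. This bounds the order of $\rho(X)$ by the largest order of the finitely many symbols $\rho(Z_\alpha)$ and $\rho(u_\alpha Z_\alpha)$.

Let $k$ be minimal with $\rho(\mathfrak g)\subset\mathcal A_{\le k}$. Perfectness gives $k\le2k-1$, so $k\ge1$. Let $\sigma(X)$ be the degree $k$ part of $\rho(X)$, and put
$$\Sigma_0=\{y:\sigma(X)(y)\ne0\text{ for some }X\}.$$
This is a nonempty open subset of $U$.

**Lemma 3.** The function $\mu_y$ is $K$-valued and locally constant on $U$. The map $\kappa$ is smooth on $\Sigma_0$. Over $\Sigma_O=\Sigma_0\cap\kappa^{-1}(O)$ there are symbols $Q^i=\kappa^i+(\text{negative order})$ such that
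$$\{P_i,P_j\}=\{Q^i,Q^j\}=0,\qquad\{P_i,Q^j\}=\delta_i^j,\tag{6}$$
$$\rho(X)=\sum_i X^i(Q)P_i+\mu\sum_i(\partial_iX^i)(Q).\tag{7}$$

Here and below, smooth functions of symbols of order at most $0$ are defined by Taylor expansion about their real degree zero terms.

*Proof.* Put $A_l=\rho((x^1)^l\partial_1)$. By (5),
$$\mu_y^2=(A_1^2-A_0A_2)(y),\qquad 2\mu_y^3=(A_0^2A_3-3A_0A_1A_2+2A_1^3)(y).$$
We claim that $C=A_1^2-A_0A_2$ commutes with every $\rho(Y)$.

Consider the model homomorphism $\pi^\natural(X)=\sum X^i\xi_i+\zeta\sum\partial_iX^i$ into $C^\infty(O)[\xi,\zeta]$, where $\zeta$ is a central variable. By the Leibniz rule, $\{\rho(Y),C\}$ is a quadratic polynomial in certain symbols $\rho(X)$. The same polynomial in the $\pi^\natural(X)$ equals $\{\pi^\natural(Y),\zeta^2\}=0$. By (5), there is a ring homomorphism sending each $\pi^\natural(X)$ to $\rho(X)(y)$. The claim follows.

Since the $d\rho(Y)(y)$ span, $dC=0$. So $C$ is locally a constant in $K$, and $\mu_y\in K$. As $\mu_y^2$ is locally constant and $\mu_y^3$ is continuous, $\mu_y$ is locally constant.

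Because $k\ge1$, formula (5) now gives
$$\sigma(X)=\sum_i X^i(\kappa)\,\sigma(\partial_i).\tag{8}$$
So near any point of $\Sigma_O$, some $\sigma(\partial_j)$ does not vanish, and then $P_j$ is invertible. Put
$$L^i=\rho(x^i\partial_j)-\mu\delta^i_j,\qquad Q^i=L^i/P_j .$$
By (5), $Q^i(y)=q_y(x^i)$. Thus $Q^i$ is independent of $j$, its degree zero term $\kappa^i$ is smooth, and (7) holds. Finally, (6) follows from $[\partial_i,\partial_l]=0$ and the relations
$$\{P_l,L^i\}=\delta^i_lP_j,\qquad\{L^i,L^l\}=\delta_j^lL^i-\delta_j^iL^l.\qquad∎$$

## 4. Proof of Theorem B

We use two consequences of Cartan's formula. A closed 1-form $\beta$ on $\Omega$ of degree $m\ne0$ equals $d(\iota_R\beta/m)$. A closed 1-form of degree $0$ has constant $\iota_R\beta$, so it is uniquely $\theta+s\,d\log r$ with $\theta$ closed on $\Sigma$.

Let $\mathcal G$ be the group of Poisson algebra automorphisms $\Psi$ of the sheaf of symbols on $\Sigma$ such that $\Psi-1$ lowers order. Suppose $\Psi-1$ lowers order by at least $j\geq1$. Its part of degree $-j$ is a derivation of both the product and the bracket. So it is a homogeneous symplectic vector field $D_\beta$, with $\beta$ closed of degree $1-j$.

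If $\Psi\pi_\mu=\pi_\mu$, then $D_\beta$ kills every $\pi(X)$. The differentials of these functions span the cotangent spaces of $\Omega$, so $\beta=0$. By induction on $j$,
$$\Psi\pi_\mu=\pi_\mu\ \Longrightarrow\ \Psi=1.\tag{9}$$
The same holds over any open subset of $\Sigma$.

Now let $\rho$ be as in Theorem B. Then $k=1$, $\Sigma_0=\Sigma$, $\mu$ is constant, and $\kappa$ is the projection to $M$. Use charts in which the density is $|dx|$, and the corresponding local coordinates $(x,\xi)$ on $\Omega$. We have $Q^i-x^i\in\mathcal A_{\le-1}$ and $P_i-\xi_i\in\mathcal A_{\le0}$. Hence the Taylor substitution
$$\Psi F=\sum_{\alpha,\gamma}\frac{\partial_x^\alpha\partial_\xi^\gamma F}{\alpha!\,\gamma!}(Q-x)^\alpha(P-\xi)^\gamma$$
converges in the order filtration, and $\Psi-1$ lowers order. It preserves products. It preserves brackets by (6) and the chain rule. By (7), $\Psi\pi_\mu=\rho$.

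By (9), these local automorphisms glue. Thus $\rho=\Psi\pi_\mu$ with $\Psi\in\mathcal G$. The pair $(\Psi,\mu)$ is unique: Lemma 1 determines $\mu$, and then (9) determines $\Psi$.

Taking the part of degree $-1$ defines a group homomorphism
$$\mathcal G\to H^1(\Sigma;K)\oplus K,\qquad\Psi\mapsto([\theta],s).$$
It sends $\exp D_{\theta+s\,d\log r}$ to $([\theta],s)$, and it kills $\exp(\mathrm{ad}\,\mathcal A_{\le0})$.

Conversely, let $\Psi$ be in its kernel. The part of degree $-1$ is $\mathrm{ad}\,F_0$ with $F_0$ of degree $0$. So $\exp(-\mathrm{ad}\,F_0)\Psi-1$ lowers order by at least two. Closed forms of negative degree are exact, so we can continue and obtain
$$\Psi=\exp(\mathrm{ad}\,F_0)\exp(\mathrm{ad}\,F_{-1})\cdots .$$
By the Campbell–Hausdorff formula, this lies in $\exp(\mathrm{ad}\,\mathcal A_{\le0})$.

Therefore $\Psi\pi_\mu$ and $\Psi'\pi_{\mu'}$ are conjugate exactly when they have the same triple $([\theta],s,\mu)$. ∎

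## 5. Real homomorphisms have order one

For closed $\Sigma$ we use Guillemin's symplectic residue [Gu],
$$\mathrm{Res}\,F=\int_{r=1}F_{-n}\,\iota_R\omega^n,$$
where $F_{-n}$ is the degree $-n$ part of $F$. It vanishes on brackets. Indeed, let $F,G$ be homogeneous with $\{F,G\}$ of degree $-n$. Then $\{F,G\}\omega^n=d\eta$, where $\eta=\pm nF\,dG\wedge\omega^{n-1}$ has degree $0$. So $\iota_Rd\eta=-d\iota_R\eta$, and Stokes' theorem applies.

**Proposition 4.** In the setting of Section 3, if $K=\mathbb R$ and $\Sigma$ is closed, then $k=1$.

*Proof.* Suppose $k\ge2$. We construct a bracket with positive residue.

*Step 1: $\kappa$ has rank less than $n$ on $\Sigma_0$.* Since $2k-1>k$, all the $\sigma(X)$ Poisson commute. Where $\sigma(\partial_j)\ne0$, formula (8) gives $\kappa^i=\sigma(x^i\partial_j)/\sigma(\partial_j)$. So the functions $\kappa^1,\dots,\kappa^n,\sigma(\partial_j)$ commute, and their differentials span a space of dimension at most $n$. The $d\kappa^i$ vanish on $R$, while $d\sigma(\partial_j)$ does not. Hence the $d\kappa^i$ are dependent.

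*Step 2: a coordinate of negative order.* Let $d<n$ be the maximal rank of $\kappa$ on $\Sigma_0$. It is attained on an open set $\Sigma_1$, which is foliated by the components of the fibres of $\kappa|_{\Sigma_1}$.

By the constant rank theorem, there are a nonempty open set $V_0\subset\Sigma_1$ and a chart $O$ with
$$\kappa(V_0)\subset\{x^{d+1}=\dots=x^n=0\}\subset O.$$
Shrinking both, we extend $x^i$ and $\partial_i$ to all of $M$. Let $V$ be the union of the leaves meeting $V_0$. It is open, and $\kappa(V)=\kappa(V_0)$. So $\kappa'=(\kappa^1,\dots,\kappa^d)$ is a submersion on $V$.

Define $a=r^{-k}(\sum_i\sigma(\partial_i)^2)^{1/2}$. This is a continuous function on $\Sigma$, positive on $\Sigma_O$ and zero outside $\Sigma_0$. Over $\Sigma_O$, the binomial series defines an invertible symbol
$$w=\Big(\sum_iP_i^2\Big)^{1/(2k)}=a^{1/k}r+\cdots .$$

On $V$ we have $\kappa^n=0$ and $\{P_n,Q^n\}=1$. Therefore, on $V$,
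$$Q^n=b\,r^{-j}+\cdots,\qquad 1\le j\le k-1,\quad b\not\equiv0.$$
Changing the sign of $x^n$ if necessary, assume $b$ is positive somewhere. On $V$, the symbol $T=Q^nw^j$ has order zero, with leading term $\tau=b\,a^{j/k}$.

*Step 3: a uniform estimate.* Put $m=k+1$. By (7),
$$\rho((x^n)^m\partial_i)=(Q^n)^mP_i+m\mu\,\delta_i^n\,(Q^n)^{m-1}.$$
Since $j<k$, the coefficient of $r^{k-jm}$ on $V$ is $b^m\,r^{-k}\sigma(\partial_i)$. The left side is a symbol on all of the compact manifold $\Sigma$, so this coefficient is bounded. Thus $a|b|^m\le C_0$ on $V$ for some constant $C_0$, and
$$|\tau|^m\le C_0\,a^{jm/k-1}\quad\text{on }V.\tag{10}$$
The exponent $jm/k-1$ is positive.

*Step 4: a compact piece of a fibre.* By Sard's theorem, choose $y_1\in V$ with $\tau(y_1)>0$ such that $v=\kappa'(y_1)$ is a regular value of $\kappa':\Sigma_O\to\mathbb R^d$. For $d=0$ the last condition is vacuous.

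Let $L$ be the component of $y_1$ in the fibre $\kappa'^{-1}(v)\subset\Sigma_O$. It is open and closed in that fibre. By maximality of $d$, along $L$ we have $\mathrm{rank}\,d\kappa=d$ and $\ker d\kappa=\ker d\kappa'$. So $L\subset\Sigma_1$ and $\kappa$ is constant on $L$. Hence $L$ lies in the leaf of $y_1$, and $L\subset V$.

Put $\delta=\tau(y_1)/2$ and $\Gamma=L\cap\{\tau\ge\delta\}$. We claim that $\Gamma$ is compact. Let $y\in\Sigma$ be a limit point of $\Gamma$. By (10), $a(y)>0$, so $y\in\Sigma_0$. By continuity, $\kappa(y)=\kappa(y_1)\in O$, so $y\in\Sigma_O$. Since $L$ is closed in $\Sigma_O$, we get $y\in L\subset V$, and then $\tau(y)\ge\delta$. This proves the claim.

Choose an open set $W\supset\Gamma$ with compact closure $\overline W\subset V$ and with $\overline W\cap\kappa'^{-1}(v)\subset L$. The compact set $\kappa'(\partial W\cap\{\tau\ge\delta\})$ does not contain $v$. Choose a smooth function $\chi\ge0$ on $\mathbb R^d$ with $\chi(v)=1$, whose support misses this set. Then
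$$W\cap\{\tau\ge\delta\}\cap\kappa'^{-1}(\mathrm{supp}\,\chi)\tag{11}$$
is compact.

*Step 5: the contradiction.* Choose a smooth function $G$ on $\mathbb R$ that vanishes on $(-\infty,\delta]$ and has $G'>0$ on $(\delta,\infty)$. On $W$, put
$$F=G(T)\,\chi(Q^1,\dots,Q^d)\,w^{-n-j}.$$
All coefficients of $F$ are supported in the set (11), so $F$ extends by zero to $\Sigma$.

By (6), $P_n$ commutes with $w,Q^1,\dots,Q^d$, and $\{P_n,T\}=w^j$. Hence
$$\{P_n,F\}=G'(T)\,\chi(Q^1,\dots,Q^d)\,w^{-n}$$
on $W$, and the bracket vanishes elsewhere. On $W$, its coefficient of $r^{-n}$ is $G'(\tau)\chi(\kappa')a^{-n/k}$. This is nonnegative, and positive at $y_1$. So $\mathrm{Res}\{P_n,F\}>0$, a contradiction. ∎

## 6. The principal symbol, and the proof of Theorem A

**Proposition 5.** In the setting of Section 3, suppose $M$ and $\Sigma$ are closed and $k=1$. Then $\sigma(X)=\Phi^*\langle\xi,X\rangle$ for a unique homogeneous symplectic finite covering $\Phi$ of a component of $\dot T^*M$.

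*Proof.* *The map.* Let $\Omega_0$ be the cone on $\Sigma_0$. By the leading terms of (6), the functions $\kappa^i$ and $\eta_i=\sigma(\partial_i)$ satisfy the canonical relations. Thus
$$\omega=\sum d\eta_i\wedge d\kappa^i,\qquad\iota_R\omega=\sum\eta_i\,d\kappa^i.$$
The $d\kappa^i$ are real and independent, so the $\eta_i$ are real even when $K=\mathbb C$. By (8), $\Phi=(\kappa,\eta)$ is a well-defined homogeneous local symplectomorphism $\Omega_0\to\dot T^*M$, with $\sigma(X)=\Phi^*\langle\xi,X\rangle$. This identity determines $\Phi$. It also shows that $\sigma(X)$ is real on all of $\Omega$.

*It is a covering.* The Hamiltonian field $H_X=\{\sigma(X),\cdot\}$ is invariant under dilations. It is complete because $\Sigma$ is closed. On $\Omega_0$ it is $\Phi$-related to the cotangent lift $\tilde X$, which is complete on $\dot T^*M$.

A trajectory $p(t)$ of $H_X$ cannot leave $\Omega_0$. Indeed, at a first exit time $t_0$, the points $\Phi(p(t))$ would converge to a nonzero covector. Some $\sigma(Y)$ would then be nonzero at $p(t_0)$, so $p(t_0)\in\Omega_0$.

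Thus the flows of the fields $\tilde X$, which span every tangent space, lift for all time through the induced local diffeomorphism
$$\phi:\Sigma_0\to S^*M=\dot T^*M/\mathbb R_{>0}.$$
Composing the flows of a local frame gives evenly covered neighbourhoods. So $\phi$ is a covering of a union of components of $S^*M$.

*The fibres are finite.* Suppose the fibre over a ray in $T_x^*M$ is infinite. It accumulates at some $y\in\Sigma$, and $y\notin\Sigma_0$ because $\phi$ is a local diffeomorphism. Choose $p\in\Omega$ over $y$, and consider the subalgebra
$$\mathfrak k=\{X:H_X(p)=0\}.$$
All $\sigma([X,Y])(p)$ vanish, so the vectors $H_X(p)$ form an isotropic subspace. Hence $\mathfrak k$ has codimension at most $n$.

If $X\in\mathfrak m_x^2\mathfrak g$, then $\tilde X$ vanishes along $T_x^*M$. By continuity $H_X(p)=0$, so $\mathfrak m_x^2\mathfrak g\subset\mathfrak k$. Let $E\in\mathfrak m_x\mathfrak g$ be the Euler field near $x$, in coordinates centred at $x$. Then $\tilde E=-\sum\xi_i\partial_{\xi_i}$ along $T_x^*M$. By continuity $H_E(p)=-R(p)$, so $E\notin\mathfrak k$.

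If $\mathfrak k\subset\mathfrak m_x\mathfrak g$, the codimension bound forces equality. Otherwise (4), with $j=1$, gives $\mathfrak m_x\mathfrak g\subset\mathfrak k$. Both cases contradict $E\notin\mathfrak k$.

Hence the fibres are finite, and $\Sigma_0$ is compact. It is also open and nonempty, so $\Sigma_0=\Sigma$. ∎

*Proof of Theorem A.* Part 1 follows from Section 3 and Proposition 4. Part 2 is Proposition 5. Part 3 is Theorem B, applied to the resulting cone over $M$. ∎

## 7. Proof of Theorem C

Write $\tilde X=\{\pi(X),\cdot\}$ for the action of $X$ on $\Omega$. We compute cocycles by the usual device of restricting to isotropy subalgebras.

**Lemma 6.** Let $n\ge2$. Every 1-cocycle $\gamma:\mathfrak g\to C^\infty(\Omega,K)$, continuous or not, has the form
$$\gamma(X)=\beta(\tilde X)+\mu\,\mathrm{div}X$$
for a unique closed 1-form $\beta$ and a unique constant $\mu$.

*Proof.* Fix $p\in\Omega$ over $x\in M$, and put $\mathfrak g_p=\{X:\tilde X(p)=0\}$. The functional $X\mapsto\gamma(X)(p)$ kills $[\mathfrak g_p,\mathfrak g_p]$. We show that this commutator algebra has codimension one in $\mathfrak g_p$.

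Since $\mathfrak m_x^2\mathfrak g\subset\mathfrak g_p$, identity (1) gives $\mathfrak m_x^4\mathfrak g\subset[\mathfrak g_p,\mathfrak g_p]$. So we may calculate with polynomial fields.

Choose coordinates $(v^1,\dots,v^{n-1},z)$ centred at $x$ with $\Phi(p)=dz$, and write $\partial_i=\partial/\partial v^i$. Modulo $\mathfrak m_x^4\mathfrak g$, the algebra $\mathfrak g_p$ is spanned by $v^j\partial_i$, $z\partial_i$, and the monomial fields of degree at least two.

Each monomial is a joint eigenvector of the operators $\mathrm{ad}(v^i\partial_i)$. Those with a nonzero eigenvalue are commutators in $\mathfrak g_p$. The remaining ones are $z^ev^i\partial_i$ with $e\ge0$, and $z^{e+1}\partial_z$ with $e\ge1$. For $e\ge1$ we have
$$[z\partial_i,z^{e-1}(v^i)^2\partial_i]=2z^ev^i\partial_i,\qquad[z\partial_i,z^ev^i\partial_z]=z^{e+1}\partial_z-z^ev^i\partial_i .$$
These relations require $n\ge2$. Also $[v^i\partial_j,v^j\partial_i]=v^i\partial_i-v^j\partial_j$. So the quotient $\mathfrak g_p/[\mathfrak g_p,\mathfrak g_p]$ is spanned by $v^1\partial_1$, and every character of $\mathfrak g_p$ is a multiple of $X\mapsto\mathrm{div}X(x)$.

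It follows that $\gamma(X)(p)$ factors through the surjection
$$X\mapsto(\tilde X(p),\mathrm{div}X(x))\in T_p\Omega\oplus\mathbb R.$$
Thus $\gamma(X)=\beta(\tilde X)+\mu\,\mathrm{div}X$ for a unique 1-form $\beta$ and function $\mu$. Both are smooth, as one sees by evaluating on fields that give a local frame of $T\Omega\oplus\mathbb R$. The cocycle identity becomes
$$d\beta(\tilde X,\tilde Y)+(\tilde X\mu)\,\mathrm{div}Y-(\tilde Y\mu)\,\mathrm{div}X=0 .$$
Taking $Y\in\mathfrak g_p$ with $\mathrm{div}Y(x)=1$ gives $d\mu(p)=0$. Hence $\mu$ is constant and $d\beta=0$. ∎

*The cohomology.* Apply Lemma 6 to each homogeneous component $\gamma_m$ of a cocycle with values in $\mathcal A$. By uniqueness, $\beta_m$ and $\mu_m$ have degree $m$. For $m\ne0$ this gives $\mu_m=0$ and $\beta_m=dF_m$, with $F_m$ of degree $m$.

The lifts of the finitely many fields $Z_\alpha$ and $u_{\alpha'}Z_\alpha$ span $T\Omega$. So $F_m=0$ for large $m$, and $\sum_{m\ne0}F_m\in\mathcal A$. In degree $0$, the coboundaries are exactly the cocycles with $\mu_0=0$ and $\beta_0\in dC^\infty(\Sigma,K)$.

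Since $D_\beta\pi(X)=-\beta(\tilde X)$, each class in $H^1(\mathfrak g;\mathcal A)$ therefore has a unique representative
$$X\mapsto D_{\theta+s\,d\log r}\,\pi(X)+\mu\,\mathrm{div}X,\qquad(\theta,s,\mu)\in\mathcal H\oplus K^2.\tag{12}$$
These cocycles are the first derivatives of the family $\rho_{\theta,s,\mu}$ at the origin.

*Existence of the normal form.* Write $v=(\theta,s,\mu)$. Suppose a formal deformation $\rho$ agrees with $\rho_{v(c)}$ modulo $(c)^e$, as it does for $e=1$ and $v=0$. The coefficient of each monomial of degree $e$ in $\rho-\rho_{v(c)}$ is a cocycle. So it is the sum of a cocycle (12) and a coboundary.

Absorb the first summand into the degree $e$ terms of $v(c)$. Remove the second by an equivalence whose exponent has degree $e$ in $c$. This gives agreement modulo $(c)^{e+1}$, and the process converges $(c)$-adically.

*Uniqueness.* Suppose $\exp(\mathrm{ad}\,F)\rho_v=\rho_{v'}$ with $v\ne v'$. Let $e$ be the lowest degree in $c$ at which $v'-v$ or $dF$ is nonzero. In degree $e$, the equation says that the cocycle (12) of $v'_e-v_e$ equals $\{F_e,\pi(\cdot)\}$. Uniqueness of the representatives (12) gives $v_e'=v_e$, and then $dF_e=0$. This contradicts the choice of $e$. ∎
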